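\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\slt}{\mathfrak{sl}_2}

\title{The first two colors do not determine the colored HOMFLYPT polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct pairs of ribbon knots which have the same HOMFLYPT polynomials in
all colors with at most two boxes, but different ones in every exterior or
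symmetric color $k\geq 3$. The two knots in a pair also share their Kauffman and
Links--Gould polynomials, their Khovanov homology and their knot Floer homology,
and they are not mutants. The construction exchanges two tangles in a diagram
with a symmetry of order three.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A braid whose $n$ strands are colored by natural numbers with sum $d$ determines
an element of the $q$-Schur algebra $S_q(n,d)$. A suitable trace of this element
is the colored HOMFLYPT polynomial of the braid closure, the color $k$ standing
for the $k$th exterior power of the natural representation~\cite{M-O-Y}.
Mackaay, Sto\v si\'c and Vaz lifted these polynomials to a link homology for the
colors $1$ and $2$~\cite{M-S-V1}. The case of arbitrary colors was one of the
motivations for their categorification of $S_q(n,d)$~\cite{M-S-V2}.

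This raises the question of what the higher colors know that the lower ones do
not. Given $r$, are there two knots whose polynomials agree in the colors
$1,\ldots,r$ and differ in a higher color?

\vskip0.5cm

For $r=1$, the standard source of coincidences is Kanenobu's twisting of
bands~\cite{Kan}. It preserves the HOMFLYPT polynomial, but the Kauffman
polynomial already detects it (see~\cite{Mat} for a recent account). Conway
mutation does not help, because it preserves all exterior and symmetric colors
at once~\cite{M-T,M-C}. The rotors of Anstee, Przytycki and Rolfsen~\cite{A-P-R}
generalize mutation and are designed to preserve the uncolored polynomials.
Stoimenow and Tanaka~\cite{S-T} found non-mutant knots with the same colored
Jones polynomials, and mutation along a surface of genus two gives such knots
systematically~\cite{D-G-S-T}. Recently Garoufalidis and Li~\cite{G-L} showed
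that the colored Jones polynomials do not determine the Links--Gould polynomial.
These last examples agree in \emph{all} $\slt$-colors. We need the opposite
behavior.

In this paper we settle the case $r=2$, which to our knowledge was open.

\begin{thm}\label{thm:main}
There are ribbon knots $K(a,b,c)$, for $a,b,c\in\bZ$, with the following
properties. Let $a,b,c$ be pairwise distinct and put $K=K(a,b,c)$ and
$K'=K(b,a,c)$.
\begin{enumerate}
\item $K$ and $K'$ have the same $\lambda$-colored HOMFLYPT polynomial for every
partition $\lambda$ with at most two boxes. They also have the same Kauffman
polynomial and the same Links--Gould polynomial.
\item $K$ and $K'$ have isomorphic Khovanov homology and isomorphic knot Floer
homology over $\bF_2$.
\item For every $k\geq 3$, the $\Lambda^k$-colored HOMFLYPT polynomials of $K$
and $K'$ are different. So are their $S^k$-colored HOMFLYPT polynomials and
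their $k$-colored Jones polynomials.
\end{enumerate}
\end{thm}

The idea is short. We take a knot with three slots for tangles, which are
permuted by a rotation of order three. A quantum invariant then becomes a
cyclically symmetric trilinear form on its space of two-strand tangles. Such a
form is symmetric up to an alternating one. We arrange that the alternating
form vanishes on the cup-cap tangle. If the space of tangles has dimension at
most three, nothing is left of it.

Playing a rotation against the dimension of a skein space is the idea behind
rotors~\cite{A-P-R}. Ribbon discs in which bands pierce discs in a cyclic
pattern occur as the simple-ribbon fusions of Kishimoto, Shibuya and
Tsukamoto~\cite{K-S-T}. Symmetric links were also used by Kegel and
Piccirillo~\cite{K-P} to produce knots with several common surgeries. What we
add is the combination: the ribbon pattern removes one dimension from the space
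on which the rotation is used, and it also makes the first surviving term
computable.

The proof gives some further results:
\begin{itemize}
\item Part (1) holds for every invariant whose space of two-strand tangles has
dimension at most three, and for arbitrary tangles in the three slots
(Theorem~\ref{thm:sym}). The bound three is sharp.
\item The colored Jones polynomials of $K$ and $K'$ first differ in Vassiliev
degree nine, by a multiple of $(b-a)(c-a)(c-b)$ (Theorem~\ref{thm:jones}).
\item $K$ and $K'$ are not related by Conway mutations or by mutations of genus
two, and there are arbitrarily large sets of knots with all these properties
(Corollaries~\ref{cor:mutant} and~\ref{cor:many}).
\end{itemize}

\vskip0.5cm

These results fall short of the general problem. We do not answer the question
above for any $r\geq 3$, and we do not decide whether finitely many colors detect
the unknot. Our invariants in colors $1$ and $2$ are polynomials; we make no
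claim about the $2$-colored homology of $K$ and $K'$.

\vskip0.5cm

The paper is organized as follows:
\begin{itemize}
\item Section~\ref{sec:inv} recalls the invariants and defines their rank.
\item Section~\ref{sec:knots} defines the knots and describes what happens when
a band is cut.
\item Section~\ref{sec:sym} shows that invariants of rank at most three do not
see the order of the slots.
\item Section~\ref{sec:jones} shows that the higher colored Jones polynomials do.
\item Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.
\end{itemize}

\section{Colored invariants and their rank}\label{sec:inv}

This section fixes notation and collects the known facts that we use. For
Reshetikhin--Turaev invariants we refer to~\cite{Kas}. Links and tangles are
framed and oriented. An unframed knot is given the zero framing, and $O$ denotes
the unknot.

\subsection{The polynomials}

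For a partition $\lambda$, let $P_\lambda$ be the $\lambda$-colored HOMFLYPT
polynomial. For all large $N$ it specializes to the invariant of the
$\mathbf{U}_q(\mathfrak{gl}_N)$-module $V_\lambda$, and these specializations
determine it. A single column with $k$ boxes gives the color $\Lambda^k$ and a
single row gives $S^k$. The polynomials of a partition and of its transpose are
obtained from each other by an invertible substitution in the variables.

The $k$-colored Jones polynomial $J_k$ is the invariant of the irreducible
$\mathbf{U}_q(\slt)$-module of dimension $k+1$. On knots it is a specialization
of $P_{(k)}$.

\subsection{The rank of an invariant}

Let $\mathcal T$ be the set of isotopy classes of tangles in a ball which have
the same boundary as two vertical strands with opposite orientations. Let
$U\in\mathcal T$ be the tangle consisting of a cap and a cup. If $L$ is a tangle
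in the complementary ball with matching boundary, we write $L(T)$ for the link
$L\cup T$.

\begin{defn}
Let $I$ be a link invariant with values in a field $\Bbbk$, such that
$I(O)\neq 0$. Let $E_I$ be the vector space with basis $\mathcal T$, modulo all
linear combinations $\sum_T c_TT$ such that $\sum_Tc_TI(L(T))=0$ for every $L$.
The \emph{rank} of $I$ is $\rk(I)=\dim E_I$.
\end{defn}

\noindent We write $[T]$ for the class of $T$ in $E_I$. Note that $[U]\neq 0$,
because one of the closures of $U$ is the unknot.

\begin{lem}\label{lem:rank}
The following invariants have rank at most three:
\begin{enumerate}
\item the invariant of the $\mathbf{U}_q(\mathfrak{gl}_N)$-module $V_\lambda$,
for $|\lambda|\leq 2$;
\item the Kauffman polynomial;
\item the Links--Gould polynomial.
\end{enumerate}
\end{lem}

\begin{proof}
If $I$ is the invariant of a module $V$, then $I(L(T))$ depends linearly on the
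endomorphism of $V\otimes V^*$ assigned to $T$. Hence
\begin{equation}\label{eq:rank}
\rk(I)\leq\dim\End(V\otimes V^*)=\dim\End(V\otimes V).
\end{equation}
By Pieri's rule, the tensor square of $\Lambda^k$ or $S^k$ is multiplicity free
with at most $k+1$ summands. This proves (1).

The Kauffman skein space of two-strand tangles is spanned by the identity, $U$
and one crossing, which proves (2).

The Links--Gould polynomial comes from a four-dimensional module over
$\mathbf{U}_q(\mathfrak{gl}(2|1))$, whose tensor square is the sum of three
non-isomorphic irreducibles~\cite{D-K-L}. It is computed by cutting the link open
at any point. If we choose that point on $L$, the argument for \eqref{eq:rank}
applies.
\end{proof}

\subsection{Drinfeld's category}\label{ssec:drinfeld}

In Section~\ref{sec:jones} we put $q=e^{h/2}$ and compute $J_k$ in Drinfeld's
model of the category of $\mathbf{U}_h(\slt)$-modules
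(see~\cite{Dr} and Chapters XIX and XX in~\cite{Kas}). Its objects are the
finite-dimensional $\slt$-modules, and its morphisms are power series in $h$
whose coefficients are $\slt$-linear maps. Let $e,f,H$ be the usual basis of
$\slt$ and let
$$\Omega=e\otimes f+f\otimes e+\tfrac12H\otimes H.$$
We need three properties.
\begin{itemize}
\item The square of the braiding is $e^{h\Omega}$. The twist acts on the
irreducible module $W_j$ of spin $j$ and dimension $2j+1$ by
$\theta_j=e^{hj(j+1)}$.
\item The associator is $\Phi(h\Omega_{12},h\Omega_{23})$, where $\Phi(A,B)$ is a
power series in two non-commuting variables with $\Phi(0,B)=1$.
\item Modulo $h$ we recover the symmetric category of $\slt$-modules. In
particular, the value modulo $h$ of a colored ribbon graph is a contraction of
the tensors at its vertices, and up to sign it is independent of the embedding.
\end{itemize}

We also need a fact about classical spin networks. A triple of spins $(x,y,z)$
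is \emph{admissible} if $W_x\otimes W_y\otimes W_z$ has a non-zero invariant. The
space of invariants then has dimension one.

\begin{lem}\label{lem:tet}
Label the edges of a tetrahedron by spins, so that the triple at every vertex is
admissible. If at some vertex one spin is the sum of the other two, then the
value of the network is non-zero.
\end{lem}

\begin{proof}
Let $t_1,\ldots,t_4$ be the sums of the spins at the four vertices, and let
$s_1,s_2,s_3$ be their sums along the three $4$-cycles. By Racah's formula (see
e.g.~\cite{K-L}), the value is a non-zero multiple of
$$\sum_{\max t_\alpha\leq m\leq\min s_\beta}
\frac{(-1)^m(m+1)!}{\prod_\alpha(m-t_\alpha)!\prod_\beta(s_\beta-m)!}.$$
The twelve differences $s_\beta-t_\alpha$ are the numbers $x+y-z$, where $x,y,z$
are the spins at a vertex. All of them are non-negative and one is zero. So the
sum has exactly one term.
\end{proof}

\section{The knots $K(a,b,c)$}\label{sec:knots}

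Let $\rho$ be a rotation of $S^3$ of order three about an unknotted axis.
Non-zero indices are read modulo three.

\subsection{A symmetric ribbon disc}

Choose a round disc $D_0$ which is perpendicular to the axis at its center.
Choose a small disc $D_1$ away from $D_0$ and the axis, and put $D_2=\rho D_1$
and $D_3=\rho D_2$. The four discs are disjoint.

Take an arc from $\partial D_0$ to $\partial D_1$ which avoids the axis, crosses
the interior of $D_2$ transversely once, and otherwise meets the discs only at
its ends. By general position, we may assume that it is disjoint from its images
under $\rho$ and $\rho^2$. Thicken it to a narrow band $b_1$, and put
$b_2=\rho b_1$ and $b_3=\rho b_2$. Thus
\begin{center}
\emph{the band $b_i$ starts on $D_0$, passes once through $D_{i+1}$, and ends on
$D_i$.}
\end{center}
The choice of the arc plays no role in what follows.

The union $\Sigma$ of the discs and the bands is an immersed disc with three
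ribbon singularities. Orient it by extending an orientation of $D_0$, so that
$\rho$ preserves the orientation. We give $\partial\Sigma$ the framing induced by
$\Sigma$. For a ribbon disc this is the zero framing, since it extends over the
normal bundle of the disc pushed into the $4$-ball.

Choose a small ball $B_1$ which meets $\Sigma$ in a short piece of $b_1$, lying
between $D_0$ and the passage through $D_2$. Put $B_2=\rho B_1$ and
$B_3=\rho B_2$. We identify these balls with the standard one compatibly with
$\rho$, so that $\partial\Sigma\cap B_i$ is the identity tangle in $\mathcal T$.

\begin{defn}
For $T_1,T_2,T_3\in\mathcal T$, let $K(T_1,T_2,T_3)$ be the link obtained from
$\partial\Sigma$ by inserting $T_i$ in $B_i$. Let $\tau\in\mathcal T$ be the
boundary of a band with one positive full twist, framed by the band. We define
$$K(a,b,c)=K(\tau^a,\tau^b,\tau^c).$$
\end{defn}

\noindent The knot $K(a,b,c)$ bounds the ribbon disc obtained by twisting the
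bands of $\Sigma$. In particular it has framing zero. The rotation $\rho$ gives
an isotopy
\begin{equation}\label{eq:cyclic}
K(T_1,T_2,T_3)\cong K(T_3,T_1,T_2).
\end{equation}

\subsection{Cutting a band}

Each disc $D_i$ is held in place by the band $b_{i-1}$ alone. Therefore cutting
one band releases all of them. For $T\in\mathcal T$, let $\widehat T$ be the link
obtained by closing $T$ with a cap above and a cup below.

\begin{lem}\label{lem:cut}
The link $K(U,T_2,T_3)$ is isotopic to the split union of $O$ and
$\widehat T_2\#\widehat T_3$, where the sum is taken along the arcs which face
$D_0$. In particular
$$K(U,T_2,T_3)\cong K(U,T_3,T_2).$$
\end{lem}

\begin{proof}
Let $b_i'$ be the part of $b_i$ between $B_i$ and $D_i$. Inserting $U$ in $B_1$
cuts $b_1$. Then $b_1'$ has a free end, and we can retract it along itself into
$D_1$. This removes the only passage through $D_2$.

Now $D_2\cup b_2'$ is an embedded disc whose interior misses the link. We use it
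to shrink its boundary arc to a cap on $B_2$, which removes the only passage
through $D_3$. In the same way we shrink the boundary arc of $D_3\cup b_3'$ to a
cap on $B_3$. After that nothing passes through $D_1$, so $\partial D_1$ is a
split unknot.

What remains is $\partial D_0$, joined by two bands to the capped tangles $T_2$
and $T_3$. Each capped tangle lies in a ball, which can be pulled back along its
band. The result is $\widehat T_2\#\widehat T_3$. All these isotopies move
strands along $\Sigma$, so they preserve the framing.
\end{proof}

\section{Invariants of rank at most three}\label{sec:sym}

Let $I$ be a link invariant with $I(O)\neq0$. By the definition of $E_I$, applied
in one slot at a time, there is a trilinear form $F$ on $E_I$ such that
$$F([T_1],[T_2],[T_3])=I\bigl(K(T_1,T_2,T_3)\bigr).$$
By \eqref{eq:cyclic}, it is invariant under cyclic permutations of its arguments.
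Put
\begin{equation}\label{eq:G}
G(x,y,z)=F(x,y,z)-F(y,x,z).
\end{equation}

\begin{lem}\label{lem:alt}
The form $G$ is alternating, and it vanishes if one of its arguments is $[U]$.
\end{lem}

\begin{proof}
Clearly $G(x,x,z)=0$. Moreover
$$G(y,z,x)=F(y,z,x)-F(z,y,x)=F(x,y,z)-F(y,x,z)=G(x,y,z).$$
So $G$ vanishes whenever two arguments are equal. Finally
$$G(y,z,[U])=F([U],y,z)-F([U],z,y),$$
which is zero by Lemma~\ref{lem:cut}.
\end{proof}

\begin{thm}\label{thm:sym}
If $\rk(I)\leq3$, then $I(K(T_1,T_2,T_3))$ is unchanged by every permutation of
$T_1,T_2,T_3$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:alt}, $G$ descends to an alternating trilinear form on
$E_I/\Bbbk[U]$. Since $[U]\neq0$, this space has dimension at most two. Hence
$G=0$. So $F$ is invariant under a transposition as well as under cyclic
permutations.
\end{proof}

\begin{rem}
The HOMFLYPT skein class of a closed $2$-braid in the solid torus is a linear
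combination of the two colors with two boxes. So Theorem~\ref{thm:sym} also shows
that $K(a,b,c)$ and $K(b,a,c)$ cannot be distinguished by the HOMFLYPT polynomial
of any $2$-braid satellite.
\end{rem}

\section{The higher colors}\label{sec:jones}

Fix $k\geq3$ and let $V$ be the irreducible $\slt$-module of dimension $k+1$. We
work in the category of Subsection~\ref{ssec:drinfeld}. We have
$$V^*\otimes V=W_0\oplus W_1\oplus\cdots\oplus W_k.$$
Write $\iota_j$ and $\pi_j$ for the inclusion of $W_j$ and the projection onto it,
and put $p_j=\iota_j\pi_j$. Then $\tau^a$ acts as $\sum_j\theta_j^ap_j$.

Since the invariant is defined for ribbon graphs with coupons, the form $F$ for
$I=J_k$ extends to $\End(V^*\otimes V)$, and the extension is still cyclically
symmetric. Put
$$C(j_1,j_2,j_3)=F(p_{j_1},p_{j_2},p_{j_3})\in\bC[[h]].$$
This is the value of the following ribbon graph. The four circles
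$\partial D_0,\ldots,\partial D_3$ are colored by $V$. The band $b_i$ is replaced
by one edge colored by $W_{j_i}$. That edge is attached to $\partial D_0$ by
$\pi_{j_i}$, passes through $D_{i+1}$, and is attached to $\partial D_i$ by
$\iota_{j_i}$.

\subsection{A pierced ring}

A regular neighborhood of $D_i$ is a ball. It contains the circle $\partial D_i$,
the end of the edge colored by $j=j_i$, and a segment of the edge colored by
$l=j_{i-1}$. This piece of the graph is a morphism
$$r(j,l)\colon W_j\otimes W_l\to W_l.$$
After a suitable identification of the ball with the standard one, one of the two
strands of $V^*\otimes V$ goes once around $W_l$ and is then joined to the other.
Therefore
\begin{equation}\label{eq:ring}
r(j,l)=(\mathrm{ev}\otimes1)\circ
\Phi^{-1}\,e^{\pm h\Omega_{23}}\,\Phi\circ(\iota_j\otimes1).
\end{equation}
Here $\Phi=\Phi(h\Omega_{12},h\Omega_{23})$ acts on $V^*\otimes V\otimes W_l$, and
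the sign depends on the direction of the passage. The map $\mathrm{ev}$ is the
usual evaluation multiplied by an invertible power series.

\begin{lem}\label{lem:ring}
Let $0\leq j,l\leq k$.
\begin{enumerate}
\item If $j>2l$, then $r(j,l)=0$.
\item If $j\leq2l$, then $r(j,l)=h^j\,\overline r(j,l)+O(h^{j+1})$, with
$\overline r(j,l)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $j>2l$, then $\Hom(W_j\otimes W_l,W_l)=0$, which gives (1).

For (2), we regard $r(j,l)$ as an $\slt$-linear map $W_j\to\End(W_l)$. Expand the
middle factor of \eqref{eq:ring} in monomials in $h\Omega_{12}$ and
$h\Omega_{23}$. A monomial with $s$ factors $\Omega_{23}$ acts on $W_l$ through
elements of the enveloping algebra of degree at most $s$. Under the adjoint
action, these elements span a sum of modules of spin at most $s$. So such a
monomial contributes nothing unless $s\geq j$.

It follows that $r(j,l)$ is divisible by $h^j$, and that only the monomial
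$\Omega_{23}^j$ contributes to the coefficient of $h^j$. Because $\Phi(0,B)=1$,
this monomial occurs with coefficient $(\pm1)^j/j!$.

Write $\Omega=\sum_\alpha x_\alpha\otimes x^\alpha$ and identify $V^*\otimes V$
with $\End(V)$. Up to a non-zero scalar, $\overline r(j,l)$ is the map
$$w\mapsto\sum_{\alpha_1,\ldots,\alpha_j}
\tr_V(w\,x_{\alpha_1}\cdots x_{\alpha_j})\;x^{\alpha_1}\cdots x^{\alpha_j}.$$
Take for $w$ the operator $f^j$ on $V$. It is non-zero, since $j\leq k$, and it
is a lowest weight vector of $W_j\subset\End(V)$. For weight reasons, the only
term with non-zero trace has all $x_{\alpha_s}=e$. So the image of $w$ is
$\tr_V(f^je^j)\,f^j$. The trace is positive for $j\leq k$, and $f^j$ acts
non-trivially on $W_l$ for $j\leq2l$.
\end{proof}

\subsection{The first chiral term}

\begin{prop}\label{prop:C}
We have
\begin{enumerate}
\item $C(j_1,j_2,j_3)=0$ if $j_{i+1}>2j_i$ for some $i$;
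\item $C(j_1,j_2,j_3)$ is divisible by $h^{j_1+j_2+j_3}$;
\item $C(1,2,3)$ is not divisible by $h^7$.
\end{enumerate}
\end{prop}

\begin{proof}
The graph contains the three morphisms $r(j_{i+1},j_i)$, in disjoint balls. So
(1) and (2) follow from Lemma~\ref{lem:ring}.

Now let $(j_1,j_2,j_3)=(1,2,3)$. The inequalities $j_{i+1}\leq 2j_i$ hold for all
$i$. The coefficient of $h^6$ is therefore the classical value of the trivalent
graph in which the three rings are replaced by the non-zero vertices
$\overline r(j_{i+1},j_i)$.

As an abstract graph, this is a triangular prism. One triangle is $\partial D_0$,
and its three edges have spin $k/2$. The other triangle has the vertices which
replace the rings, and its edges are the parts of the bands beyond their
passages. The three edges joining the triangles have spins $1$, $2$ and $3$.

Cut these three edges. Each triangle gives an invariant in a tensor product of
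$W_1$, $W_2$ and $W_3$, and the value of the prism is the pairing of the two
invariants. The spaces of invariants are one-dimensional and the pairing is
non-degenerate. So it suffices to show that each triangle gives a non-zero
tetrahedron when its three legs are joined at a new vertex.

The vertices of the first tetrahedron carry the triples
$$(1,2,3),\qquad(\tfrac k2,\tfrac k2,1),\qquad(\tfrac k2,\tfrac k2,2),\qquad
(\tfrac k2,\tfrac k2,3),$$
and those of the second carry
$$(1,2,3),\qquad(1,1,2),\qquad(2,2,3),\qquad(3,3,1).$$
All these triples are admissible, because $k\geq3$. Since $3=1+2$,
Lemma~\ref{lem:tet} shows that both tetrahedra are non-zero.
\end{proof}

\noindent Note that $C(2,1,3)=0$, because $3>2\cdot1$. Thus the spins $1,2,3$ can
occur around the ribbon disc in only one of their two cyclic orders. This is how
the colored Jones polynomial sees the order of the slots.

\begin{thm}\label{thm:jones}
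For every $k\geq3$ there is a constant $\gamma_k\neq0$ such that
$$J_k\bigl(K(a,b,c)\bigr)-J_k\bigl(K(b,a,c)\bigr)
=\gamma_k\,(b-a)(c-a)(c-b)\,h^9+O(h^{10})$$
for all $a,b,c\in\bZ$.
\end{thm}

\begin{proof}
Write $(a_1,a_2,a_3)=(a,b,c)$. The left-hand side is $G(\tau^a,\tau^b,\tau^c)$,
with $G$ as in \eqref{eq:G}. The first part of the proof of Lemma~\ref{lem:alt}
shows that $G$ is alternating on $\End(V^*\otimes V)$. Hence
\begin{equation}\label{eq:sum}
G(\tau^a,\tau^b,\tau^c)=\sum_{j_1<j_2<j_3}
\bigl(C(j_1,j_2,j_3)-C(j_2,j_1,j_3)\bigr)
\det\bigl(\theta_{j_s}^{a_t}\bigr)_{1\leq s,t\leq3}.
\end{equation}
Put $c_j=j(j+1)$. Expanding the exponentials gives
$$\det\bigl(\theta_{j_s}^{a_t}\bigr)
=\frac{h^3}{2}\prod_{s<t}(c_{j_t}-c_{j_s})(a_t-a_s)+O(h^4).$$

By Proposition~\ref{prop:C}(1), the terms of \eqref{eq:sum} with $j_1=0$ vanish.
Among the others, all but the one with $(j_1,j_2,j_3)=(1,2,3)$ have
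$j_1+j_2+j_3\geq7$. They are divisible by $h^{10}$, by
Proposition~\ref{prop:C}(2). In the remaining term we have $C(2,1,3)=0$, while
$C(1,2,3)=\kappa h^6+O(h^7)$ with $\kappa\neq0$, by
Proposition~\ref{prop:C}(3). The theorem follows with $\gamma_k=120\kappa$.
\end{proof}

\noindent By \eqref{eq:rank}, the invariant $J_3$ has rank at most four. So the
bound in Theorem~\ref{thm:sym} cannot be improved.

\section{Proof of the main theorem}\label{sec:proof}

For the homological statement we use the following result of Wang. Coefficients
are in $\bF_2$, and $\{i,j\}$ denotes a shift of the homological and quantum
gradings.

\begin{thm}[Wang~\cite{W}]\label{thm:wang}
Let $K_b$ be a band sum of a split link with two components, and let $K_\#$ be
the connected sum of these components. Let $K_{b+n}$ be obtained by adding $n$
full twists to the band. Then $\HFK(K_{b+n})\cong\HFK(K_b)$ as bigraded vector
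spaces, and there is a bigraded vector space $H_b$ such that
$$\Kh(K_{b+n})\cong\Kh(K_\#)\oplus H_b\{2n,4n\}\qquad\text{for all }n\in\bZ.$$
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Lemma~\ref{lem:rank} and Theorem~\ref{thm:sym}. For the
two-variable colored polynomials, we apply them to $\mathfrak{gl}_N$ for every
large $N$.

By Lemma~\ref{lem:cut} and \eqref{eq:cyclic}, cutting any one band of $K(a,b,c)$
gives the unlink with two components. So Theorem~\ref{thm:wang} applies to each
band, with $K_\#=O$. Adding a twist to any band leaves $\HFK$ unchanged. It also
shifts the complement of $\Kh(O)$ in $\Kh$ by a bidegree which is the same for
the three bands. Hence both homologies of $K(a,b,c)$ depend only on $a+b+c$, which
proves (2).

If $a,b,c$ are distinct, then $J_k(K)\neq J_k(K')$ for every $k\geq3$, by
Theorem~\ref{thm:jones}. Since $J_k$ is a specialization of $P_{(k)}$, the
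$S^k$-colored polynomials differ. By transposition, so do the $\Lambda^k$-colored
ones. This proves (3).
\end{proof}

\begin{cor}\label{cor:mutant}
The knots $K$ and $K'$ of Theorem~\ref{thm:main} are not related by any sequence
of Conway mutations and mutations of genus two. The construction gives infinitely
many different pairs.
\end{cor}

\begin{proof}
Both kinds of mutation preserve all colored Jones
polynomials~\cite{M-T,D-G-S-T}. The absolute value of the coefficient of $h^9$ in
Theorem~\ref{thm:jones} is an invariant of the pair, and it takes infinitely many
values.
\end{proof}

\begin{cor}\label{cor:many}
For every $m$ there are $m+1$ ribbon knots which share all the invariants in
parts (1) and (2) of Theorem~\ref{thm:main}, and whose $\Lambda^k$-colored
HOMFLYPT polynomials are pairwise different for every $k\geq3$.
\end{cor}

\begin{proof}
For $0\leq i\leq m$, let $L_i$ be the connected sum of $i$ copies of $K$ and $m-i$
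copies of $K'$. After normalization, the polynomials in part (1) are
multiplicative under connected sum. Knot Floer homology and reduced Khovanov
homology satisfy K\"unneth formulas. Over $\bF_2$, reduced and unreduced Khovanov
homology determine each other~\cite{Sh}. So the $L_i$ share all these invariants.

The ratio $J_k(K)/J_k(K')$ is a power series in $h$ with constant term $1$, and
it is different from $1$. Its powers are therefore distinct, and so are the
polynomials $J_k(L_i)$. We conclude as in the proof of part (3).
\end{proof}

\begin{rem}
The exterior color $r$ has rank at most $r+1$. The argument of
Section~\ref{sec:sym} would cover it if we had a knot with $r+1$ slots, on which
its symmetries act as the alternating group, and which unravels when a slot is
cut. Finite groups of rotations preserving a knot are cyclic or dihedral, so such
symmetries are not available for $r\geq3$. A different idea is needed for those
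colors.
\end{rem}

\end{document}
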